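\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the stability of $N$-particle trajectories for singular forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barr\'e, Hauray and Jabin showed that two nearby trajectories of a particle
system in Gibbs equilibrium separate, on average, at a rate bounded
independently of the number of particles, provided the force is less singular
than the Coulomb one. We give a short proof of their theorem, based on the
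conditional law of one particle and on a single exponential moment. It yields
an explicit constant, works for any number of particles, and reaches smaller
perturbations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Two solutions of a differential equation with a Lipschitz right-hand side
separate at most exponentially fast. We are interested in what remains of this
fact for the system
\begin{equation}\label{eq:newton}
\dot X_i=V_i,\qquad \dot V_i=F_i(X)=\frac1N\sum_{j\ne i}K(X_i-X_j),
\qquad 1\le i\le N,
\end{equation}
with $X_i\in\T^3=\R^3/{\mathbb Z}^3$ and $V_i\in\R^3$, when $N$ is large and
the force $K=-\nabla\phi$ is singular. We write $|x|$ for the distance from
$x\in\T^3$ to the origin, $Z=(X,V)$, and
\[
\|Z\|_1=\frac1{2N}\sum_{i=1}^N\big(|X_i|+|V_i|\big).
\]
Let $Z(t)$ and $Z^\delta(t)$ be the solutions starting from $Z_0$ and
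$Z_0+\delta$. For a Lipschitz force, Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\|Z(t)-Z^\delta(t)\|_1\le e^{(1+2\|\nabla K\|_\infty)t}\,\|\delta\|_1 .
\end{equation}
Bounds of this type, in which $N$ does not appear, underlie the classical
derivations of the Vlasov equation \cite{BH,Do}.

For Sobolev vector fields in a fixed dimension, Crippa and De Lellis \cite{CD}
replaced \eqref{eq:gronwall} by an estimate on the averaged logarithm of the
distance. Barr\'e, Hauray and Jabin \cite{BHJ} obtained such an estimate for
\eqref{eq:newton}, uniformly in $N$, by averaging against the Gibbs measure.
Later work on singular forces has mostly addressed the mean field limit: see
\cite{HJ,BP,LP} for weak singularities or truncated forces, and \cite{DJ} for
fluctuations around equilibrium. We know of no proof of the theorem of
\cite{BHJ} other than the original one, and our purpose is to give a simpler
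one.

\medskip

The setting is that of \cite{BHJ}. The potential $\phi$ is even, of class
$C^2$ away from the origin, and normalized by $\int_{\T^3}\phi=0$. For some
$\phi_{min}\le0$, $\Lambda>0$ and $\alpha<2$, it satisfies
\begin{equation}\label{eq:hyp}
\phi\ge\phi_{min},\qquad |\nabla\phi(x)|\le\frac{\Lambda}{|x|^{\alpha}},\qquad
|\nabla^2\phi(x)|\le\frac{\Lambda}{|x|^{\alpha+1}} .
\end{equation}
The Gibbs measure at inverse temperature $\beta>0$ is the probability
$\mu_N^\beta$ with density proportional to $e^{-\beta H_N}$, where
\[
H_N(Z)=\frac12\sum_i|V_i|^2+U(X),\qquad
U(X)=\frac1{2N}\sum_{i\ne j}\phi(X_i-X_j).
\]
We denote the corresponding expectation by $\E_\beta$. The flow of
\eqref{eq:newton} is defined almost everywhere and preserves every
$\mu_N^\beta$; Remark \ref{rem:flow} recalls why.

The initial datum $Z_0$ has law $\mu_N^\beta$. Given $Z_0$, the shift $\delta$
is drawn from a probability $\psi_N(Z_0,d\delta)$. The only condition on
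$\psi_N$ is that the law $\tilde\mu_N$ of $Z_0+\delta$ satisfies
\begin{equation}\label{eq:shift}
\tilde\mu_N\le K_\beta\,\mu_N^{\beta'}
\quad\text{for some }\beta'=\beta'(N)\in(0,\beta],
\end{equation}
with $K_\beta$ independent of $N$. This covers both conditions on the shift
considered in \cite{BHJ}. The quantity to be estimated is
\[
Q(t)=\E\,\ln\left(1+\frac{\|Z(t)-Z^\delta(t)\|_1}{\delta_N}\right),
\]
where $\E$ averages over $Z_0$ and $\delta$, and $\delta_N>0$ is the scale at
which the trajectories are compared.

\begin{theorem}\label{thm}
Assume \eqref{eq:hyp} with $0\le\alpha<2$, and \eqref{eq:shift}. Set
$c_\beta=e^{-\beta\phi_{min}}$, and let $\delta_N=N^{-\varepsilon}$ with
$\varepsilon\le1-\alpha/3$. Then for all $N\ge2$ and $t\ge0$,
\begin{equation}\label{eq:main}
Q(t)\le Q(0)+\left(1+(1+K_\beta)\,\frac{450\,\Lambda\,c_\beta}{2-\alpha}\right)t .
\end{equation}
More generally, for every $\varepsilon<\frac{3-\alpha}{1+\alpha}$ the same
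bound holds with the denominator $2-\alpha$ replaced by
\[
\sigma=\min(2-\alpha,\,3\theta),\qquad\text{where}\quad
\theta=1-\varepsilon\,\frac{1+\alpha}{3-\alpha}>0 .
\]
\end{theorem}

Theorem 1.1 of \cite{BHJ} is \eqref{eq:main} with $Cc_\beta+C_ac_\beta^a$,
$a>2\alpha/3$, in place of $450\Lambda c_\beta$, and for
$N\ge6^4/(2-\alpha)^2$. We thus recover it with $C_a=0$, the endpoint
$\varepsilon=1-\alpha/3$ included. The further assumption
$\phi\le\Lambda|x|^{1-\alpha}$ made there is not needed. Negative values of
$\alpha$, for which the force is continuous, are covered by Remark
\ref{rem:neg}.

\medskip
{\bf The value of $c_\beta$.}
The arXiv version of \cite{BHJ} defines this constant in two ways. It is
$e^{-\beta\phi_{min}}$, as above, in Lemma 3.2 and in the final estimate of
Section 4.4, but it is printed as $e^{-\beta\phi_{min}/2}$ in the statement.
The former is the correct reading. Proposition \ref{prop:well} shows that the
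theorem is false with the latter, if $C$ and $C_a$ depend on the potential
only through $\alpha$, $\Lambda$ and $\phi_{min}$. We do not study constants
that depend on finer features of $\phi$, except in Remark \ref{rem:riesz}:
for the repulsive power laws that motivate \cite{BHJ}, the rate is polynomial
in $\beta$ and both readings hold.

\medskip
{\bf Comparison with the original proof.}
From \cite{BHJ} we keep the overall plan. One differentiates $Q$, treats close
and distant pairs separately, bounds the distant ones by the largest row sum
of a matrix, and uses the invariance of the Gibbs measure. In \cite{BHJ}, the
particles close to a given one are its $L$ nearest neighbours. This relation
is not symmetric and depends on the whole configuration. It leads to two
different tail estimates, which need a pigeonhole lemma, bounds on the
marginals of all orders, and a count of clusters by Stirling's formula.

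Here two particles are close when their distance is at most a fixed radius.
The matrix is then symmetric, its entries are bounded, and each entry depends
on one pair only. The exponential moment of a row sum can therefore be
estimated one particle at a time, and none of the tools just listed is needed.

The separate ingredients are known. Local Lipschitz bounds outside a fixed
radius, combined with concentration estimates, are used for truncated forces
in \cite{HJ,BP,LP}; in our case the radius is only a device of the proof.
Lemma \ref{lem:one} is a conditional form of the Jensen argument which
\cite{BHJ} takes from Messer and Spohn \cite{MS}. Conditional bounds of this
kind are used by Thoma \cite{Th} for the Coulomb gas. Estimating a maximum by
a sum of exponentials is a textbook method \cite[Section 2.5]{BLM}.

The whole proof is in Sections \ref{sec:gibbs} and \ref{sec:proof}. It uses
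no result from these papers, and nothing from Section \ref{sec:ex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}\label{sec:ex}

\subsection{An admissible shift of the velocities}

Under $\mu_N^\beta$, the vector $V$ is Gaussian and independent of $X$. Let
$W$ be an independent copy of $V$, and take
$Z_0+\delta=(X,\,V\cos\delta_N+W\sin\delta_N)$. Then
$\tilde\mu_N=\mu_N^\beta$, so \eqref{eq:shift} holds with $K_\beta=1$.
Moreover $Q(0)\le\E\|\delta\|_1/\delta_N\le\beta^{-1/2}$, and the theorem
bounds $Q(t)$ uniformly in $N$. Other shifts are described in
\cite[Section 2]{BHJ}.

\subsection{A potential with a narrow well}

This example serves only to decide between the two values of $c_\beta$. For
$\alpha=a=1$ and $\phi_{min}=-1$, the value $e^{-\beta\phi_{min}/2}$ would
give $Q'(0^+)=O(e^{\beta/2})$. Since $8/15>1/2$, the following statement
excludes it.

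\begin{prop}\label{prop:well}
Let $\alpha=1$, $\phi_{min}=-1$ and $\delta_N=N^{-1/3}$. There are constants
$\Lambda$ and $C$ with the following property. For every large $\beta$ there
is a smooth potential $\phi\le\Lambda$ satisfying \eqref{eq:hyp} and, for
every large $N$, a shift with $\tilde\mu_N\le2\mu_N^\beta$, such that
$Q(0)<\infty$ and $Q'(0^+)\ge e^{8\beta/15}/(C\beta^2)$.
\end{prop}

\begin{proof}
Let $B_s$ be the ball of radius $s$ about $0$, $\ell=1/20$ and
$\eta=e^{-4\beta/15}$. Fix a smooth radial probability density $\chi$
supported in $B_{\ell/2}$, and a smooth radial $\zeta$ on $\R^3$ with
$\one_{B_2}\le\zeta\le\one_{B_3}$. Put $w=\chi\star\chi$ and
\[
\phi(x)=\kappa\,w(x)\big(1-\zeta(x/\eta)\big)-1,
\]
where $\kappa\ge1$ is chosen so that $\int\phi=0$. For large $\beta$ we have
$\kappa\le2$, and $|\nabla^k\phi|\le\Lambda|x|^{-k}$ for $k=0,1,2$, with
$\Lambda$ independent of $\beta$. Below, $C$ depends on neither $\beta$
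nor~$N$.

\smallskip
\emph{Step 1: the particles cluster.}
The law of $X$ minimizes $\int p\ln p+\beta\int Up$ among probability
densities $p$, and $\int p\ln p\ge0$. Comparison with $\rho^{\otimes N}$ gives
\[
\E_\beta\,\phi(X_1-X_2)\le\iint\phi(x-y)\rho(x)\rho(y)\,dx\,dy
+\frac{2N}{(N-1)\beta}\int\rho\ln\rho .
\]
Let $\rho$ spread a mass $1/5$ uniformly on $B_\eta$, and a mass $4/5$
uniformly outside $B_{2\ell}$, where its density is then at most $0.81$. On
the support of $\rho\otimes\rho$, the function $\phi(x-y)+1$ vanishes unless
$x$ and $y$ both lie in the outer part. The double integral is thus at most
$0.8\cdot0.81-1<-0.35$. Also
$\int\rho\ln\rho\le\frac15\ln\eta^{-3}=0.16\,\beta$. Hence
$\E_\beta\,\phi(X_1-X_2)\le-0.02$ for large~$N$.

On the other hand,
$\sum_{i,j}w(X_i-X_j)=\int(\sum_i\chi(x-X_i))^2dx\ge N^2$, so that
$\E_\beta\,w(X_1-X_2)\ge0.99$ for large $N$. As
$\phi\ge w-1-\|w\|_\infty\one_{B_{3\eta}}$, the event $|X_1-X_2|\le3\eta$ has
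probability at least $0.01/\|w\|_\infty$.

\smallskip
\emph{Step 2: the mean force $f=\E_\beta|F_1|$ is large.}
The field $\xi(x)=\zeta(x/\ell)\,x/|x|$ belongs to $W^{1,1}(\T^3)$. It
satisfies $|\xi|\le1$ and
$\operatorname{div}\xi\ge\frac2{3\eta}\one_{B_{3\eta}}-C$. Integrating by
parts in $X_1$,
\[
\E_\beta\operatorname{div}\xi(X_1-X_2)
=-\beta\,\E_\beta\big[\xi(X_1-X_2)\cdot F_1\big]\le\beta f .
\]
By Step 1, $f\ge1/(C\beta\eta)$ for large $\beta$.

\smallskip
\emph{Step 3: the shift.}
Let $W$ be an independent copy of $V$, conditioned on $\sum_i|W_i|^2\le N$.
This event has probability at least $1/2$ when $\beta\ge6$. Let $(Y(s),W(s))$
solve \eqref{eq:newton} with initial datum $(X,W)$. By conservation of energy,
$\frac1N\sum_i|W_i(s)|\le m:=\sqrt{\Lambda+2}$. Draw $s$ independently and
uniformly in $[0,\tau]$, where $\tau=4m/f$, and set $Z_0+\delta=(Y(s),V)$.
The invariance of $\mu_N^\beta$ gives $\tilde\mu_N\le2\mu_N^\beta$, and we have
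$\|\delta\|_1\le m\tau/2=2m^2/f$.

The average of $F_i(Y(s))$ over $s$ is $(W_i(\tau)-W_i(0))/\tau$. Therefore
\[
\E\,\frac1N\sum_i|F_i(X)-F_i(Y(s))|\ge f-\frac{2m}\tau=\frac f2 .
\]
The two initial data have the same velocities, and $F$ is smooth and bounded.
By dominated convergence,
\[
Q'(0^+)=\E\,\frac{\frac1{2N}\sum_i|F_i(X)-F_i(Y(s))|}{\delta_N+\|\delta\|_1}
\ge\frac{f/4}{\delta_N+2m^2/f}.
\]
For large $N$ this is at least $f^2/(9m^2)$, and Step 2 concludes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two bounds for the Gibbs measure}\label{sec:gibbs}

The proof of the theorem relies on the following lemmas.

\begin{lemma}\label{lem:one}
Under $\mu_N^\beta$, the conditional density of $X_j$ given $(X_k)_{k\ne j}$
is at most $c_\beta$.
\end{lemma}

\begin{lemma}\label{lem:max}
Let $M>0$ and let $g:\T^3\to[0,M]$ be measurable. Then
\[
\E_\beta\,\max_i\frac1N\sum_{j\ne i}g(X_i-X_j)
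\le2c_\beta\int_{\T^3}g+M\,\frac{\ln N}N .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:one}]
This density is $e^{-\beta\Phi(x)}/\int e^{-\beta\Phi}$, where
$\Phi(x)=\frac1N\sum_{k\ne j}\phi(x-X_k)$. The numerator is at most $c_\beta$,
because $\Phi\ge\phi_{min}$. The denominator is at least $1$ by Jensen's
inequality, because $\int\Phi=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
By homogeneity we may take $M=1$. Then $e^g\le1+2g$, and Lemma \ref{lem:one}
gives, for $j\ne i$,
\[
\E_\beta\big[e^{g(X_i-X_j)}\,\big|\,(X_k)_{k\ne j}\big]\le1+b\le e^b,
\qquad b=2c_\beta\int g .
\]
Let $T_i=\sum_{j\ne i}g(X_i-X_j)$. In the product
$e^{T_i}=\prod_{j\ne i}e^{g(X_i-X_j)}$, each $X_j$ with $j\ne i$ occurs in one
factor only. Conditioning on all the other positions removes that factor from
the expectation, at the cost of $e^b$. Doing this for each $j$ in turn, we get
$\E_\beta\,e^{T_i}\le e^{Nb}$. By Jensen's inequality,
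\[
\E_\beta\max_iT_i\le\ln\sum_i\E_\beta\,e^{T_i}\le\ln N+Nb .\qedhere
\]
\end{proof}

\begin{remark}[Existence of the flow]\label{rem:flow}
The definition of $Q$ presupposes, here as in \cite{BHJ}, that almost no
trajectory meets a collision. We recall the standard argument. Let $T^*$ be
the lifetime of the collision-free solution. By Liouville's theorem and
conservation of energy, the flow at time $t$ maps the restriction of
$\mu_N^\beta$ to $\{T^*>t\}$ onto a measure bounded by $\mu_N^\beta$. By Lemma
\ref{lem:one}, the integral
$\int_0^{\min(T,T^*)}\sum_{i\ne j}|X_i-X_j|^{-1}dt$ then has finite
expectation for each $T<\infty$. Since $\phi\ge\phi_{min}$, the velocities are
bounded along each trajectory. So if $T^*\le T$, some pair satisfies
$|X_i-X_j|=O(T^*-t)$, and the integral diverges. Thus $T^*=\infty$ almost
everywhere, and $\mu_N^\beta$ is invariant.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
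\section{Proof of Theorem \ref{thm}}\label{sec:proof}

If $\varepsilon\le1-\alpha/3$, then $3\theta\ge2-\alpha$ and
$\sigma=2-\alpha$. It is therefore enough to prove the second assertion.
Define the radius $r$ by $r^{3-\alpha}=\delta_N$, and set
\[
h(x)=|x|^{-\alpha}\,\one_{|x|\le r},\qquad
g(x)=|x|^{-\alpha-1}\,\one_{|x|>r}.
\]
For all nonzero $x,y\in\T^3$,
\begin{equation}\label{eq:pointwise}
|K(x)-K(y)|\le2\Lambda\big(h(x)+h(y)\big)
+8\Lambda\big(g(x)+g(y)\big)\,|x-y| .
\end{equation}
To see this, assume $|x|\le|y|$. The left-hand side is at most
$2\Lambda|x|^{-\alpha}$, which suffices if $|x|\le r$ or if
$|x-y|\ge|x|/2$. In the remaining case, a shortest segment from $x$ to $y$
stays at distance at least $|x|/2$ from the origin, so
$|\nabla K|\le8\Lambda g(x)$ along it.

The close and the distant pairs will contribute through
\[
S_1(X)=\frac1{\delta_NN^2}\sum_{i\ne j}h(X_i-X_j),\qquad
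S_2(X)=\max_i\frac1N\sum_{j\ne i}g(X_i-X_j).
\]
Write $S=\Lambda(S_1+16S_2)$, $D(t)=\|Z(t)-Z^\delta(t)\|_1$ and
$d_i=|X_i-X_i^\delta|$. The function $D$ is locally Lipschitz, and by
\eqref{eq:newton}, for almost every $t$,
\[
D'\le D+\frac1{2N^2}\sum_{i\ne j}
\big|K(X_i-X_j)-K(X_i^\delta-X_j^\delta)\big| .
\]
Apply \eqref{eq:pointwise} to each term, with $|x-y|\le d_i+d_j$. Since $g$ is
even,
\[
\frac1{2N^2}\sum_{i\ne j}g(X_i-X_j)(d_i+d_j)
=\frac1N\sum_id_i\;\frac1N\sum_{j\ne i}g(X_i-X_j)\le2D\,S_2(X),
\]
and the same holds for $X^\delta$. Hence
\[
D'\le D+\Lambda\,\delta_N\big(S_1(X)+S_1(X^\delta)\big)
+16\Lambda\,D\,\big(S_2(X)+S_2(X^\delta)\big).
\]
Dividing by $\delta_N+D$, we obtain
\begin{equation}\label{eq:diff}
\frac d{dt}\ln\left(1+\frac{D}{\delta_N}\right)
\le1+S(X(t))+S(X^\delta(t)).
\end{equation}
It remains to average $S_1$ and $S_2$ against the Gibbs measure.

\subsection{Bound on $S_1$}

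By Lemma \ref{lem:one} and the choice of $r$,
\[
\E_\beta\,S_1\le\frac{c_\beta}{\delta_N}\int h
\le\frac{4\pi c_\beta\,r^{3-\alpha}}{(3-\alpha)\,\delta_N}\le4\pi c_\beta .
\]

\subsection{Bound on $S_2$}

We have $\int g\le4\pi/(2-\alpha)$, because $|x|<1$ on $\T^3$. We also have
$g\le r^{-\alpha-1}=N^{1-\theta}$. Lemma \ref{lem:max} yields
\[
\E_\beta\,S_2\le\frac{8\pi c_\beta}{2-\alpha}+\frac{\ln N}{N^\theta}
\le\frac{8\pi c_\beta}{2-\alpha}+\frac1{e\,\theta}.
\]

\subsection{Conclusion of the proof}

As $c_\beta\ge1$ and $\sigma\le2$, these two bounds give
\[
\E_\beta\,S\le\Big(8\pi+128\pi+\frac{48}e\Big)\frac{\Lambda c_\beta}\sigma
\le\frac{450\,\Lambda c_\beta}\sigma .
\]
The same bound holds for $\E_{\beta'}S$, since $c_{\beta'}\le c_\beta$. The
flow preserves both Gibbs measures. So at every time $Z(t)$ has law
$\mu_N^\beta$, and by \eqref{eq:shift} the law of $Z^\delta(t)$ is at most
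$K_\beta\mu_N^{\beta'}$. Integrating \eqref{eq:diff} in time and taking
expectations, we find
\[
Q(t)\le Q(0)+\big(1+\E_\beta\,S+K_\beta\,\E_{\beta'}S\big)\,t
\le Q(0)+\Big(1+(1+K_\beta)\frac{450\,\Lambda c_\beta}\sigma\Big)t .
\]
This proves Theorem \ref{thm}.\qed

\begin{remark}[Negative $\alpha$]\label{rem:neg}
The bound \eqref{eq:main} extends to $\alpha<0$, with another numerical
constant. If $-1\le\alpha<0$, then \eqref{eq:hyp} also holds with exponent
$0$, and $\varepsilon\le1-\alpha/3\le4/3$. The second assertion of the
theorem, used with exponent $0$, applies with $\sigma\ge5/3$. If $\alpha<-1$,
then $K$ is Lipschitz with constant $\Lambda(\sqrt3/2)^{-\alpha-1}$, and
\eqref{eq:gronwall} is enough.
\end{remark}

\begin{remark}[Repulsive power laws]\label{rem:riesz}
The constant $c_\beta$ enters the proof only through Lemma \ref{lem:one}.
Suppose that $\Delta\phi\le A$ in the sense of distributions, for some
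$A\ge0$. This is the case for the periodized potentials $|x|^{1-\alpha}$,
$1<\alpha<2$. The mean of $\Phi$ over a ball of centre $x$ and radius
$s\le1/2$ is then at most $\Phi(x)+As^2/10$. In the spirit of \cite{Th}, apply
Jensen's inequality on this ball instead of the whole torus, with
$s=\frac12(1+\beta A)^{-1/2}$. This bounds the conditional density by
$2(1+\beta A)^{3/2}$, and Theorem \ref{thm} holds with that number in place
of $c_\beta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHJ} J.~Barr\'e, M.~Hauray and P.-E.~Jabin, \emph{Stability of
trajectories for $N$-particle dynamics with a singular potential}, J. Stat.
Mech. (2010), P07005. Numbering refers to arXiv:1004.2177.

\bibitem{BP} N.~Boers and P.~Pickl, \emph{On mean field limits for dynamical
systems}, J. Stat. Phys. {\bf 164} (2016), 1--16.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration
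inequalities: a nonasymptotic theory of independence}, Oxford University
Press, 2013.

\bibitem{BH} W.~Braun and K.~Hepp, \emph{The Vlasov dynamics and its
fluctuations in the $1/N$ limit of interacting classical particles}, Comm.
Math. Phys. {\bf 56} (1977), 101--113.

\bibitem{CD} G.~Crippa and C.~De Lellis, \emph{Estimates and regularity
results for the DiPerna--Lions flow}, J. Reine Angew. Math. {\bf 616} (2008),
15--46.

\bibitem{Do} R.~L.~Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl.
{\bf 13} (1979), 115--123.

\bibitem{DJ} M.~Duerinckx and P.-E.~Jabin, \emph{Singular mean-field limits
for fluctuations around equilibrium}, arXiv:2605.28979 (2026).

\bibitem{HJ} M.~Hauray and P.-E.~Jabin, \emph{Particle approximation of Vlasov
equations with singular forces: propagation of chaos}, Ann. Sci. \'Ec. Norm.
Sup\'er. {\bf 48} (2015), 891--940.

\bibitem{LP} D.~Lazarovici and P.~Pickl, \emph{A mean field limit for the
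Vlasov--Poisson system}, Arch. Ration. Mech. Anal. {\bf 225} (2017),
1201--1231.

\bibitem{MS} J.~Messer and H.~Spohn, \emph{Statistical mechanics of the
isothermal Lane--Emden equation}, J. Stat. Phys. {\bf 29} (1982), 561--578.

\bibitem{Th} E.~Thoma, \emph{A maximum principle for the Coulomb gas:
microscopic density bounds, confinement estimates, and high temperature
limits}, arXiv:2501.02733 (2025).

\end{thebibliography}
\end{document}
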